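\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Qtr}{\mathbb Q^{\mathrm{tr}}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\DeclareMathOperator{\spn}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Matrices of small adelic span over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the indecomposable symmetric matrices of order at least $17$ over the totally real algebraic integers for which the geometric mean of the spans of the Galois conjugates is at most $4$. Up to scaling and translation, they all lie in the five infinite families of cyclotomic $\Z[\sqrt2]$-matrices, and the number $17$ is best possible. Moreover, once the finite places are included in the mean, the entries need not be integral. We also prove a version for Hermitian matrices over CM fields.
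\end{abstract}

\section{Introduction}

Let $A$ be a Hermitian matrix. Its \textbf{span} is the difference between its largest and smallest eigenvalues. It is called \textbf{cyclotomic} if its characteristic polynomial lies in $\Z[x]$ and its spectrum lies in $[-2,2]$. Building on work of Smith \cite{Smi}, McKee and Smyth \cite{MS07} classified the cyclotomic $\Z$-matrices, and they used the classification to solve Lehmer's problem for integer symmetric matrices \cite{MS12}. Imaginary quadratic integer rings were treated by Taylor \cite{Tay} and Greaves \cite{GreEG}.

Our starting point is Greaves's classification \cite{Gre} over the compositum of all real quadratic integer rings. It consists of five infinite families, all defined over $\Z[\sqrt2]$, and finitely many sporadic matrices, of which the largest has order $16$. It has since been applied to symmetrizable integer matrices \cite{MS20}. The matrices of span less than $4$ have also been classified, over $\Z$ by McKee \cite{McK} and over quadratic integer rings by Greaves \cite{GreSS}.

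In all of this work, the entries are algebraic integers and every Galois conjugate of the matrix obeys the same spectral bound. Over a number field it is natural to ask for less. Multiplying a matrix by a unit and adding an integral multiple of the identity changes nothing essential, but it moves the spectra of the conjugates into different intervals of different lengths. What it preserves is the \emph{product} of those lengths. We therefore consider symmetric matrices $A$ over the integers of a totally real field $K$ that satisfy only
\begin{equation}\label{eq:intro}
 \prod_{\sigma\colon K\to\mathbb R}\spn\sigma(A)\le 4^{[K:\Q]}.
\end{equation}
Here a large conjugate can be paid for by small ones. The entries are not bounded, and Kronecker's theorem does not apply to the eigenvalues. New matrices do appear. Let $\varphi$ be the golden ratio, and let $H_n$ be the adjacency matrix of the $n$-vertex path with edge-weights $\varphi,1,\dots,1$. The two conjugates of $H_{12}$ have spans $4.11\dots$ and $3.86\dots$, with product $15.92\dots$, and $H_{12}$ cannot be scaled and translated into a cyclotomic matrix.

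We show that from order $17$ onwards there are no new matrices, whatever the field. Every indecomposable solution of \eqref{eq:intro} is then $\alpha C+\beta I$, with $C$ contained in one of the five infinite families. We prove this for matrices with arbitrary totally real algebraic entries, replacing \eqref{eq:intro} by a product over all places. The statement fails in order $16$. We do not classify the solutions of order at most $16$.

The proof uses no computer search. Its main input is Schinzel's lower bound for the height of a totally real number \cite{Sch}, and the earlier classifications enter only in the last step.

In Section~\ref{sec:span} we define the adelic span and find configurations that force a matrix to be cyclotomic up to scaling and translation. The results are stated in Section~\ref{sec:results}. Long paths are treated in Section~\ref{sec:paths}, and the general case is reduced to them in Section~\ref{sec:proof}.

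\section{Affine equivalence and the adelic span}\label{sec:span}

Let $\Qtr$ be the field of all totally real algebraic numbers, and let $\K=\Qtr(\sqrt{-1})$, which contains every CM field. Complex conjugation commutes with every embedding $\K\to\mathbb C$. Hence the conjugates of a Hermitian $\K$-matrix are Hermitian, the real elements of $\K$ are totally real, and $|a|\in\Qtr$ for all $a\in\K$.

We work in a number field $K\subset\K$ containing all the numbers under discussion; its choice does not matter. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\Q$, and put $d_v=[K_v:\Q_v]/[K:\Q]$. Put $\varepsilon_v=1$ if $v$ is infinite and $\varepsilon_v=0$ otherwise. To \textbf{average} an inequality is to multiply it by $d_v$ and sum over $v$. The average of $\varepsilon_v$ is $1$. For $a\ne0$, the average of $\log|a|_v$ is $0$ by the product formula, and the average of $\log^+|a|_v$ is the Weil height $h(a)$.

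\begin{theorem}[Schinzel \cite{Sch}]\label{thm:sch}
If $a\in\Qtr\setminus\{0,\pm1\}$, then $h(a)\ge\frac12\log\varphi>0.2406$.
\end{theorem}

Let $A=(a_{ij})$ be a Hermitian $\K$-matrix of order $n\ge2$. Its \textbf{graph} $G$ has an edge of \textbf{weight} $a_{ij}$ whenever $i\ne j$ and $a_{ij}\ne0$, and $a_{ii}$ is the \textbf{charge} of the vertex $i$. We always assume that $A$ is \textbf{indecomposable}, that is, that $G$ is connected. For an infinite place $v$, write $A_v$ for the image of $A$ under a corresponding embedding. Set
\[
 r_v=\begin{cases}\frac14\spn A_v&\text{if $v$ is infinite},\\[2pt]
 \max_{i\ne j}\max\{|a_{ij}|_v,|a_{ii}-a_{jj}|_v\}&\text{if $v$ is finite},\end{cases}
 \qquad s(A)=4\prod_v r_v^{d_v}.
\]
We call $s(A)$ the \textbf{adelic span}. It is a translation-invariant relative of the operator height \cite{Tal}. If the entries of $A$ are algebraic integers, then $r_v\le1$ for finite $v$, so \eqref{eq:intro} implies $s(A)\le4$.

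The matrices $A$ and $\alpha A+\beta I$, where $\alpha,\beta\in\Qtr$ and $\alpha\ne0$, are called \textbf{affinely equivalent}. This change multiplies $r_v$ by $|\alpha|_v$, and so preserves $s(A)$. We call $A$ \textbf{totally cyclotomic} if its entries are algebraic integers and every conjugate of $A$ has its spectrum in $[-2,2]$. A cyclotomic matrix over the integers of $\K$ has this property. We call $A$ \textbf{affinely cyclotomic} if it is affinely equivalent to a totally cyclotomic matrix; in that case $s(A)\le4$.

\begin{lemma}\label{lem:mean}
Suppose that $s(A)\le4$. Let $f_1,\dots,f_k\in K$ be nonzero, and let $e,\theta_1,\dots,\theta_k>0$. Suppose that $r_v^e\ge\sum\theta_l|f_l|_v$ for infinite $v$, and that $r_v^e\ge\max|f_l|_v$ for finite $v$. Then $\sum\theta_l\le1$. If equality holds, then $r_v^e=|f_l|_v$ for all $l$ and $v$.
\end{lemma}
\begin{proof}
Put $\Theta=\sum\theta_l$. The arithmetic--geometric mean inequality gives
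\[
 e\log r_v\ge\varepsilon_v\log\Theta+\Theta^{-1}\sum\theta_l\log|f_l|_v.
\]
Averaging gives $\log\Theta\le0$. If $\Theta=1$, then every inequality used is an equality.
\end{proof}

A \textbf{block} of $A$ is a matrix $B=(\x_i^*A\y_j)$, where the vectors $\x_i$ and $\y_j$ together form an orthonormal set in $\K^n$. We write $\|B\|$ for its largest singular value. The first assertion below is classical \cite{Mir}.

\begin{lemma}\label{lem:block}
Let $B$ be a block of $A$. Then $\|B_v\|\le2r_v$ for all infinite $v$. If there is an $\alpha\in\Qtr$ such that $r_v=|\alpha|_v$ for every place $v$ and $\|B\|=2|\alpha|$, then $A$ is affinely cyclotomic.
\end{lemma}
\begin{proof}
Singular vectors of $B$ give orthonormal vectors $\x,\y$ with $\x^*A\y=\|B\|$. The Rayleigh quotients of $A$ at $\x\pm\y$ are $\beta\pm\|B\|$, where $\beta=(\x^*A\x+\y^*A\y)/2$. Applied to each $A_v$, this proves the inequality.

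For the second assertion, scale so that $\alpha=1$. Then $4$ is an eigenvalue of $BB^*$, so we can take $\x,\y\in\K^n$, and $\beta\in\Qtr$. Each conjugate $\sigma(A)$ has span $4$ and has the Rayleigh quotients $\sigma(\beta)\pm2$. These must be its extreme eigenvalues. Since $r_v=1$ for finite $v$, the matrix $A-a_{11}I$ is integral, and hence so is its eigenvalue $\beta+2-a_{11}$. Thus $A-\beta I$ is totally cyclotomic.
\end{proof}

Let $X$ and $Y$ be disjoint sets of vertices. The bipartite graph on $X\cup Y$ formed by all the edges of $G$ between $X$ and $Y$ is called a \textbf{cut}, with \textbf{classes} $X$ and $Y$. Its block is $(a_{ij})_{i\in X,j\in Y}$. An induced subgraph of a cut is again a cut.

Write $Y(a,b,c)$ for the tree with three legs of lengths $a,b,c$. The \textbf{affine trees} are $\tilde D_k$ for $k\ge4$, $\tilde E_6=Y(2,2,2)$, $\tilde E_7=Y(1,3,3)$ and $\tilde E_8=Y(1,2,5)$. Each has spectral radius $2$ \cite{Smi}. We often use the fact that conjugation by a suitable diagonal unitary matrix replaces the edge-weights of a tree by their moduli.

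\begin{lemma}\label{lem:rigid}
Suppose that $s(A)\le4$, and that some cut, with block $B$, satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] the cut is an affine tree;
\item[(b)] $B$ is a singular $2\times2$ matrix with no zero entry;
\item[(c)] $BB^*$ is tridiagonal and indecomposable, and the numbers of nonzero entries in the rows of $B$ are $(2,3,2)$ or $(3,2,\dots,2,3)$.
\end{enumerate}
Then $A$ is affinely cyclotomic.
\end{lemma}
\begin{proof}
In each case we have $\|B_v\|^2\ge4\sum\theta_l|f_l|_v$ for all infinite $v$, with nonzero $f_l$ and with positive $\theta_l$ of sum $1$. In (a), take the Rayleigh quotient of the weighted tree at the Perron vector of the unweighted tree, and square it. The $f_l$ are then the products $a\bar b$ of nonzero entries $a,b$ of $B$. In (b), $\|B\|^2$ is the sum of the four numbers $|a|^2$. In (c), replace the entries of $B_vB_v^*$ by their moduli, and take the Rayleigh quotient at $(1,2,1)$ or $(1,\dots,1)$ respectively. The $f_l$ are then the numbers $|a|^2$ and the superdiagonal entries of $BB^*$.

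Each $f_l$ is a sum of products of two off-diagonal entries of $A$, so $|f_l|_v\le r_v^2$ for finite $v$. One of the $f_l$ is $\alpha^2$, where $\alpha=|a|$ for some edge-weight $a$. By Lemma~\ref{lem:mean}, we have $r_v=|\alpha|_v$ for all $v$, and $\|B\|=2\alpha$. Now apply Lemma~\ref{lem:block}.
\end{proof}

\section{Results}\label{sec:results}

We first recall the five families, which are drawn in \cite[Figures 1--4]{Gre}. Take pairs of vertices $x_i,y_i$. Join $x_i$ to both $x_{i+1}$ and $y_{i+1}$ with weight $1$, and join $y_i$ to both with weight $-1$. Reading $i$ modulo $k$ gives $T_{2k}$. The graphs $C_{2k}^{++}$, $C_{2k}^{+-}$, $C_{2k}$ and $C_{2k+1}$ come from a finite chain of pairs by closing off both ends. To close off an end, either give its two vertices the same charge $\pm1$ and join them with weight $\pm1$, or join them to a new vertex with weights $\pm\sqrt2$. The signs are chosen so that the adjacency matrix squares to $4I$.

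Let $\mathcal F$ be the set of indecomposable principal submatrices of these adjacency matrices, together with their images under negation, Galois conjugation and conjugation by signed permutation matrices. Every matrix in $\mathcal F$ is totally cyclotomic. The following converse combines Theorems 3.1 and 3.2 and Corollary 3.6 of \cite{Gre}, the first of which is due to McKee and Smyth.

\begin{theorem}[\cite{MS07,Gre}]\label{thm:known}
Every indecomposable totally cyclotomic $\Z[\sqrt2]$-matrix of order at least $17$ is in $\mathcal F$.
\end{theorem}

\begin{theorem}[Symmetric matrices over totally real fields]\label{thm:main}
Let $A$ be an indecomposable symmetric $\Qtr$-matrix of order $n\ge17$. Then $s(A)\le4$ if and only if $A=\alpha C+\beta I$ for some $C\in\mathcal F$ and $\alpha,\beta\in\Qtr$. This statement is false for $n=16$.
\end{theorem}

\begin{corollary}\label{cor:int}
Let $K$ be a totally real number field, and let $A$ be an indecomposable symmetric $\mathcal O_K$-matrix of order at least $17$ that satisfies \eqref{eq:intro}. Then $A=\alpha C+\beta I$ with $C\in\mathcal F$ and $\alpha,\beta\in\mathcal O_K$. If every conjugate of $A$ has span at most $4$, then $\alpha=\pm1$.
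\end{corollary}

Over CM fields, one further kind of matrix occurs. A \textbf{twisted cycle} is a Hermitian $\K$-matrix whose graph is an uncharged cycle with all edge-weights of modulus $1$.

\begin{theorem}[Hermitian matrices over CM fields]\label{thm:herm}
Let $A$ be an indecomposable Hermitian $\K$-matrix of order $n\ge17$ with $s(A)\le4$. Then either $A$ is affinely equivalent to a twisted cycle, or $D^*AD$ is affinely cyclotomic for some diagonal unitary $\K$-matrix $D$. If $A$ is real, then $D$ can be taken to be real.
\end{theorem}

In Section~\ref{sec:sharp} we show that the first alternative cannot be omitted.

\section{Applying Schinzel's theorem}\label{sec:paths}

Throughout this section $s(A)\le4$, so the average of $\log r_v$ is at most $0$. We write $s_i=\sin(i\pi/17)$. The vector $(s_1,\dots,s_{16})$ is the Perron vector of the $16$-vertex path, with eigenvalue $2\cos(\pi/17)$.

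\subsection{The edge-weights of a long path}

\begin{lemma}\label{lem:shift}
Let $t\ne1$ be totally positive. Suppose that $(\lambda,\mu)=(0.48,0.48)$, or that $(\lambda,\mu)=(0.795,0.16)$ and $t\ne2$. Then
\[
 \sum_v d_v\max\{\log|t|_v-\lambda\varepsilon_v,\,-\mu\varepsilon_v\}>0.
\]
\end{lemma}
\begin{proof}
In the first case the sum equals $2h(\sqrt t)-0.48$, which is positive by Theorem~\ref{thm:sch}. For real $x>1$ we have $x\ge3((x-1)/2)^{2/3}$, and hence $\log x\ge\frac23\log(x-1)+0.635$. For finite $v$ we have $\log^+|t|_v=\log^+|t-1|_v$. So in the second case the sum is at least $\frac23h(t-1)-0.16$, which is positive because $t-1\ne0,\pm1$.
\end{proof}

\begin{proposition}\label{pro:weights}
Suppose that a cut is a path on $m\ge16$ vertices. Let $t_1,\dots,t_{m-1}$ be the squared moduli of its edge-weights, in order. Then $t_2=\dots=t_{m-2}$, and $t_1,t_{m-1}\in\{t_2,2t_2\}$.
\end{proposition}
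\begin{proof}
By considering subpaths, we may assume that $m=16$. Put $a_i=\sqrt{t_i}\in\Qtr$. For finite $v$ we have $|a_i|_v\le r_v$. For infinite $v$, Lemma~\ref{lem:block} shows that the uncharged path with weights $|a_i|_v$ has spectral radius $\rho_v\le2r_v$.

\paragraph{Step 1: one value dominates.}
Give the edge $i$ the mass $\omega_i=2s_is_{i+1}/(17\cos(\pi/17))$. These masses have sum $1$, and the Rayleigh quotient at $(s_i)$ gives
\begin{equation}\label{eq:ray}
 r_v\ge\cos(\pi/17)\sum\omega_i|a_i|_v\qquad(v\text{ infinite}).
\end{equation}
Suppose that no value is taken by the $a_i$ on a set of mass greater than $4/5$. A probability vector with no coordinate above $4/5$ is a convex combination of permutations of $(4/5,1/5,0,\dots,0)$. So the sum in \eqref{eq:ray} is a convex combination of terms $\frac45|a_k|_v+\frac15|a_l|_v$ with $a_k\ne\pm a_l$, whose coefficients $\theta_{kl}$ do not depend on $v$.

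For $x>0$ and $0<\theta<1$, concavity gives
\[
 \log(\tfrac45+\tfrac15x)\ge\theta\log x-\theta\log(5\theta)-(1-\theta)\log(\tfrac54(1-\theta)).
\]
Taking $\theta=0.13$ and $\theta=0.28$, we see that the left side is at least $0.13\log x+0.15\log^+x-0.0184$. Also $\log\cos(\pi/17)>-0.0172$. Hence
\[
 \log r_v\ge\sum\theta_{kl}\bigl(\log|a_k|_v+0.13\log|a_l/a_k|_v+0.15\log^+|a_l/a_k|_v\bigr)-0.0356\,\varepsilon_v .
\]
This holds for finite $v$ too, since each bracket is a convex combination of $\log|a_k|_v$ and $\log|a_l|_v$. Averaging and using Theorem~\ref{thm:sch}, we get $0\ge0.15\cdot0.2406-0.0356$, which is false.

After scaling $A$, we may therefore assume that the edges with $t_i\ne1$, which we call \emph{exceptional}, have total mass less than $1/5$. If there are any, let $j$ be one nearest to the middle edge $8$. By symmetry we may take $j\le8$. Then $t_i=1$ for $j<i<16-j$. Moreover $\omega_{16-i}=\omega_i$, and
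\[
 \omega_5>0.085,\qquad\omega_6>0.103,\qquad\omega_7>0.114,\qquad\omega_8>0.118.
\]
So $t_{j+1}=t_{j+2}=t_{j+3}=1$ even when $j$ is $7$ or $8$. It suffices to prove that $j=1$ and $t_1=2$, for then the same argument applies to the edge $15$.

\paragraph{Step 2: a family of monomial bounds.}
For $x,y\ge0$ put
\[
 \delta(x,y)=x\log\frac{2x}{x+y}+y\log\frac{2y}{x+y},
\]
where a term with a zero coefficient is omitted. For a nonnegative vector $\w=(w_1,\dots,w_{15})$ with sum $N$, put $\Delta(\w)=\sum_{i=1}^{16}\delta(w_{i-1},w_i)$, where $w_0=w_{16}=0$. We claim that
\begin{equation}\label{eq:entropy}
 2N\log r_v\ge\sum w_i\log|t_i|_v-\varepsilon_v\Delta(\w)\qquad\text{for all }v.
\end{equation}
This is an explicit form of Kingman's log-convexity of the spectral radius \cite{Kin}. It is clear for finite $v$. For infinite $v$, let $\z$ be the Perron vector of the weighted path. Put $g_i=|a_i|_vz_{i+1}/(\rho_vz_i)$ for $i\le15$, and $g_{16}=0$. Then $0\le g_i\le1$ and $|t_i|_v=\rho_v^2g_i(1-g_{i+1})$. Since $g^y(1-g)^x\le2^{-x-y}e^{\delta(x,y)}$ for $0\le g\le1$, we obtain
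\[
 \prod_{i=1}^{15}|t_i|_v^{w_i}=\rho_v^{2N}\prod_{i=1}^{16}g_i^{w_i}(1-g_i)^{w_{i-1}}\le(\rho_v/2)^{2N}e^{\Delta(\w)},
\]
which proves the claim.

\paragraph{Step 3: the exceptional edge.}
We place each vector below with its bold entry in position $j$, and pad it with zeros.

First suppose that $j\in\{2,3\}$ and $t_j=2$. Take $\w=(2,\mathbf6,4,2,1)$, for which $\Delta(\w)<3.9$. For finite $v$ we have $r_v\ge1$, so there \eqref{eq:entropy} remains true with the term $i=j$ omitted. Averaging gives $0\ge6\log2-3.9$, which is false.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|l|c|c|}
\hline
$j$&$\w$ (above) and $\w'$ (below)&bound for $\Delta$&$M$\\ \hline
$1$&$(\mathbf{100},71,50,35,25,17,12,8,5,3,2,1)$&$79.0$&$100$\\
&$(\mathbf0,4,11,19,29,37,42,45,42,37,29,19,11,4)$&$14.7$&\\ \hline
$2$&$(7,\mathbf{100},40,16,6,2,1)$&$76.1$&$98$\\
&$(7,\mathbf2,6,12,17,21,24,24,21,17,12,7,2)$&$13.5$&\\ \hline
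$3$&$(2,7,\mathbf{100},40,16,6,2,1)$&$74.1$&$97$\\
&$(2,7,\mathbf3,10,17,24,28,28,24,17,10,4)$&$13.2$&\\ \hline
$4,5$&$(10,30,60,\mathbf{160},115,80,56,40,32,30,20,12,6,2)$&$57.2$&$132$\\
&$(10,30,60,\mathbf{28},72,106,116,98,63,30,20,12,6,2)$&$52.9$&\\ \hline
$6,7,8$&$(5,15,30,50,75,\mathbf{180},108,66,49,50,30,15,5)$&$62.7$&$140$\\
&$(5,15,30,50,75,\mathbf{40},108,141,114,50,30,15,5)$&$63.0$&\\ \hline
\end{tabular}
\caption{Exponent vectors, upper bounds for $\Delta$, and the values of $M=w_j-w'_j$.}
\label{tab:w}
\end{table}

Now suppose that $j\ge4$ or $t_j\ne2$, and take $\w,\w'$ from Table~\ref{tab:w}. They have the same sum $N$. By Step 1, they differ only at $j$ and at positions where $t_i=1$. Applying \eqref{eq:entropy} to both gives
\[
 2N\log r_v\ge\sum w'_i\log|t_i|_v+\max\{M\log|t_j|_v-\varepsilon_v\Delta(\w),\,-\varepsilon_v\Delta(\w')\}.
\]
For $j\le3$ we have $\Delta(\w)\le0.795M$ and $\Delta(\w')\le0.16M$. For $j\ge4$ both are at most $0.48M$. By Lemma~\ref{lem:shift}, the right side has positive average, a contradiction. The only possibility left is $j=1$ and $t_1=2$.
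\end{proof}

\subsection{The charges of a long path}

\begin{proposition}\label{pro:charges}
Suppose that $G$ has an induced path on $m\ge16$ vertices, with charges $c_1,\dots,c_m$, and that $A$ is scaled so that $t_2=1$. Then $c_2=\dots=c_{m-1}$, and $c_1-c_2,\ c_m-c_2\in\{0,\pm1\}$.
\end{proposition}
\begin{proof}
Again we may assume that $m=16$. We have $r_v\ge1$ for finite $v$. At an infinite place, the principal submatrix on the path is unitarily similar to $J=W+E$. Here $E$ is the diagonal matrix of the conjugated charges, and $W$ is an uncharged path with weights $1$ or $\sqrt2$, by Proposition~\ref{pro:weights}. By interlacing, $\spn J\le4r_v$.

Give the vertex $i$ the mass $\nu_i=2s_i^2/17$. Let $\x$ be the unit vector $(\sqrt{\nu_i})$, and let $\tilde\x=((-1)^ix_i)$. If $b$ is the midpoint of the extreme eigenvalues of $J$, then
\begin{align*}
 4r_v^2&\ge\tfrac12\bigl(\|(J-bI)\x\|^2+\|(J-bI)\tilde\x\|^2\bigr)=\|W\x\|^2+\|(E-bI)\x\|^2\\
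 &\ge4\cos^2(\pi/17)+\sum_{i<k}\nu_i\nu_k|c_i-c_k|_v^2.
\end{align*}
Let $V$ be the sum of $\nu_i\nu_k$ over the pairs $i<k$ with $c_i\ne c_k$. Lemma~\ref{lem:mean} gives $V\le4\sin^2(\pi/17)<0.136<5/36$. Let $p$ be the largest mass of a set of vertices of equal charge. Then $V\ge(1-p)/2$ and $V\ge p(1-p)$, so $p>5/6$.

After translating $A$, we may assume that the charged vertices have total mass less than $1/6$. If there are any, let $j$ be one nearest to the middle, with $j\le8$ by symmetry. Then $c_i=0$ for $j<i<17-j$. Moreover $\nu_{17-i}=\nu_i$, and each of $2\nu_6$, $\nu_5+\nu_7$ and $\nu_4+\nu_8$ exceeds $1/6$. So $c_{j+1}=\dots=c_{j+5}=0$ even when $j\ge6$.

\paragraph{Case 1: $j\ge2$.}
Put $\mathcal E(\x)=\sum_{i=0}^{16}(x_{i+1}-x_i)^2$, where $x_0=x_{17}=0$. For nonnegative $\x$ we have $\x^\top W\x\ge2\|\x\|^2-\mathcal E(\x)$. Take the following vectors, placed as before.
\begin{center}\small
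\begin{tabular}{|c|l|c|c|c|}
\hline
$j$&$\x$ (above) and $\y$ (below)&$\mathcal E$&$N=\|\x\|^2=\|\y\|^2$&$x_j^2-y_j^2$\\ \hline
$2,3$&$(6,\mathbf{20},15,11,8,6,5,3,2,1,0,0)$&$294$&$921$&$384$\\
&$(6,\mathbf4,7,9,11,12,12,11,10,8,6,3)$&$86$&&\\ \hline
$4,\dots,8$&$(2,4,6,\mathbf{10},8,6,4,4,3,3,2,1)$&$44$&$311$&$84$\\
&$(2,4,6,\mathbf4,6,8,8,6,5,3,2,1)$&$36$&&\\ \hline
\end{tabular}
\end{center}
The vectors $\x$ and $\y$ agree at every charged vertex other than $j$. Subtract the Rayleigh quotient of $J$ at $\tilde\y$ from that at $\x$, first exchanging $\x$ and $\y$ if $E_{jj}<0$. This gives
\[
 4Nr_v\ge\bigl(4N-\mathcal E(\x)-\mathcal E(\y)\bigr)+(x_j^2-y_j^2)|c_j|_v .
\]
The two coefficients on the right are positive and have sum $4N+4$. This contradicts Lemma~\ref{lem:mean}.

\paragraph{Case 2: $j=1$.}
The vertices $2,\dots,15$ form an uncharged path, so $J$ has eigenvalues of both signs with modulus at least $2\cos(\pi/15)>1.956$. The vector $(1,0.8,\dots,0.8^{14},0)$, with its signs alternated if $E_{11}<0$, shows that some eigenvalue has modulus at least $1.598+0.36|c_1|_v$. Hence, for infinite $v$,
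\[
 r_v\ge0.8875+0.09|c_1|_v\ge(0.8|c_1|_v)^{0.1125}.
\]
We also have $r_v\ge\cos(\pi/17)>0.8^{0.1125}$. For finite $v$ we have $r_v\ge\max(1,|c_1|_v)$. So $\log r_v\ge0.1125(\log^+|c_1|_v-\varepsilon_v\log1.25)$ for all $v$. Averaging gives $h(c_1)\le\log1.25<0.224$, and so $c_1=\pm1$ by Theorem~\ref{thm:sch}. The same argument applies to $c_{16}$ if it is nonzero.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

In Sections~\ref{sec:graph} and~\ref{sec:herm} we assume that $n\ge17$, that $s(A)\le4$, and that $A$ is \emph{not} affinely cyclotomic. So no cut satisfies any of the conditions of Lemma~\ref{lem:rigid}.

A \textbf{banner} is a cut consisting of a $4$-cycle $pgqg'$ and a path of three further vertices attached at $p$. By Lemma~\ref{lem:rigid}(c), in the case $(2,3,2)$,
\begin{equation}\label{eq:banner}
 \text{in every banner, $(a_{pg},a_{pg'})$ is orthogonal to $(a_{qg},a_{qg'})$.}
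\end{equation}

\subsection{The underlying graph}\label{sec:graph}

A \textbf{doubled path} or \textbf{doubled cycle} is obtained from a path or a cycle by adding a vertex $g'$ with the same neighbours as one of its vertices $g$. We call $g$ and $g'$ \textbf{twins}. A vertex with exactly three neighbours is called \textbf{cubic}.

\begin{lemma}\label{lem:cuts}
Every connected cut $\Gamma$ on all $n$ vertices is a path, a cycle or a doubled path.
\end{lemma}
\begin{proof}
We work inside $\Gamma$, which has no induced affine tree. As there is no $\tilde D_4$, every vertex has at most three neighbours. We may assume that some vertex is cubic.

\paragraph{Step 1: any two cubic vertices in the same class have two common neighbours.}
Call two cubic vertices \emph{close} if they have at least two common neighbours. Two cubic vertices with exactly one common neighbour would give $\tilde D_6$. Since any two $2$-subsets of a $3$-set meet, it follows that closeness is an equivalence relation.

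Suppose that $x_0x_1\dots x_d$ is a shortest path joining two cubic vertices of the same class that are not close. Then $d\ge4$. If $x_2$ were cubic, it would be close to $x_0$ and hence not to $x_d$, contrary to minimality. Likewise $x_{d-2}$ is not cubic. So the path and the four other neighbours of its ends induce $\tilde D_{d+4}$, a contradiction.

\paragraph{Step 2: there is an induced path on nine vertices.}
Let $L_i$ be the set of vertices at distance $i$ from a fixed cubic vertex. The three vertices of $L_1$ have at most two neighbours each in $L_2$. By Step 1, any two of them have at most three such neighbours between them. So if $|L_2|\ge4$, each of the three has a neighbour in $L_2$ shared with neither of the others, and we get $\tilde E_6$. Thus $|L_2|\le3$.

Say that a vertex of $L_i$ \emph{branches} if it has two neighbours in $L_{i+1}$. By Step 1, no vertex of $L_2$ branches. Suppose that $x\in L_i$ branches, with $i\ge3$ least. Follow a shortest path from $x$ towards $L_0$ as far as the next cubic vertex $y$. The two other neighbours of $y$ lie in $L_0\cup\dots\cup L_{i-1}$; if $y\in L_{i-1}$, this is because $y$ does not branch. So the path from $x$ to $y$ and the other neighbours of its ends induce some $\tilde D_k$. Hence no vertex branches beyond $L_1$, and $3\ge|L_2|\ge|L_3|\ge\cdots$.

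If $|L_5|\le1$, then $n\ge17$ forces $L_8\ne\emptyset$, and a shortest path from $L_0$ to $L_8$ will do. Otherwise, trace two vertices of $L_5$ back to $L_2$. As there is no branching, this gives two disjoint $4$-vertex paths with no edge between them. Join their ends in $L_2$ by a shortest path through $L_0\cup L_1$.

\paragraph{Step 3: there is no induced cycle $Z$ of length at least $8$.}
Since $\Gamma\ne Z$, some vertex $z\notin Z$ would have a neighbour on $Z$. A single neighbour would give $\tilde E_7$. So, by Step 1, $z$ has exactly two neighbours $p,q$ on $Z$, and they are at distance $2$ on $Z$. In the block of the cut $Z\cup\{z\}$, the rows of $p$ and $q$ are orthogonal by \eqref{eq:banner}. This block therefore satisfies Lemma~\ref{lem:rigid}(c) in the case $(3,2,\dots,2,3)$, a contradiction.

\paragraph{Step 4: neighbours of a longest induced path.}
Let $P=x_1\dots x_m$ be any longest induced path, so that $m\ge9$. Let $z\notin P$ have a neighbour on $P$. We claim that $z$ has the same neighbours on $P$ as some $x_i$; we then call $z$ a twin of $x_i$.

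Let $S$ be the set of indices of the neighbours of $z$ on $P$. If $S=\{i\}$, then $i\ne1,m$ by maximality, and $3\le i\le m-2$ would give $\tilde E_7$ or $\tilde E_8$. So $z$ is a twin of an end of $P$.

Now let $|S|\ge2$. Consecutive elements of $S$ differ by $2$ or $4$, by Step 3. Any two elements of $S\setminus\{1,m\}$ differ by $2$, by Step 1. So if $z$ is not a twin, then up to reversal of $P$ the set $S$ is $\{1,5\}$, $\{1,3,5\}$, $\{1,5,9\}$ or $\{1,5,7\}$. In the first three cases, $x_1,x_2,x_4,x_5,x_6,x_7,x_8,z$ induce $\tilde E_7$. In the last, $x_1,x_2,x_4,x_5,x_7,x_8,z$ induce $\tilde E_6$. This proves the claim.

\paragraph{Step 5: only one vertex lies outside $P$.}
As $\Gamma\ne P$, some $x_i$ has a twin $z$. Exchanging a vertex of $P$ with its twin gives another longest induced path. So if $n>m+1$, then, after exchanging $z$ and $x_i$ if necessary, a second vertex $z'$ has a neighbour on $P$. It is a twin of some $x_j$. We may assume that $i\le j$. Since no vertex has four neighbours, $j\ne i,i+2$.

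Suppose that $j\ge i+3$. Then $z$ and $z'$ are adjacent, for otherwise $x_i,\dots,x_j,z,z'$ induce some $\tilde D_k$. Exchange $x_i$ with $z$ and apply Step 4 to $z'$. This shows that $j=m$ and $i=m-3$. By symmetry we also have $i=1$, which is impossible.

Suppose that $j=i+1$. By reversing $P$ we may assume that $i\ge5$. Exchange $x_j$ with $z'$ and apply Step 4 to $z$. This shows that $z$ and $z'$ are adjacent. There are then two banners with $p=x_{i-1}$ and $\{g,g'\}=\{x_i,z\}$, one with $q=x_j$ and one with $q=z'$. By \eqref{eq:banner}, the block with rows $x_j,z'$ and columns $x_i,z$ has both rows orthogonal to the same nonzero vector. It is therefore singular, contrary to Lemma~\ref{lem:rigid}(b).

Hence $n=m+1$, and $\Gamma$ is a doubled path.
\end{proof}

We label a doubled path as $p_h,\dots,p_1,\{g,g'\},q_1,\dots,q_k$, where $h+k=n-2$.

\begin{lemma}\label{lem:graph}
The graph $G$ is a path, a cycle, a doubled odd cycle, a doubled path, or a doubled path with $\min(h,k)\le1$ together with the edge $gg'$.
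\end{lemma}
\begin{proof}
Suppose that a vertex $p_1$ has at least three neighbours. Divide the vertices into two classes by the parity of their distance from $p_1$. The resulting cut $\Gamma$ preserves the distances from $p_1$. By Lemma~\ref{lem:cuts} it is a doubled path, labelled as above, with $h\ge2$. In particular,
\begin{equation}\label{eq:local}
 \text{every such vertex is cubic and has at most two vertices at distance $2$.}
\end{equation}
The other edges of $G$ join vertices equidistant from $p_1$. Apart from $gg'$, they have the form $p_2g$, $p_2g'$ or $p_{i+2}q_i$; call these \emph{extra} edges.

If $k=0$ and there is an extra edge, say $p_2g$, then $p_2$ is cubic and has $p_4$ and $g'$ at distance $2$. Starting again from $p_2$, we get $k\ge1$. So suppose that $k\ge1$ and that there is an extra edge. Move each of $p_2,\dots,p_h$ to the other class. The new cut $\Gamma'$ is obtained from $\Gamma$ by deleting $p_1p_2$ and adding all the extra edges. It is connected and contains the $4$-cycle $p_1gq_1g'$, so it is a doubled path with $n$ edges, as is $\Gamma$. Hence there is exactly one extra edge. Also, the cubic vertices of $\Gamma'$ are nonadjacent and lie on the $4$-cycle.

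If the extra edge is $p_2g$, then $g$ is cubic in $\Gamma'$, so $k=1$. But then $p_4,g',q_1$ are at distance $2$ from $p_2$ in $G$, contrary to \eqref{eq:local}. The same applies to $p_2g'$. So the extra edge is $p_{i+2}q_i$, and the shape of $\Gamma'$ forces $h=i+2$ and $k=i$. Thus, apart from $gg'$, the graph $G$ is a doubled path or is obtained by doubling a cycle of odd length $2k+3$.

Finally, suppose that $gg'$ is an edge, and that either we are in the case of a cycle or $h,k\ge2$. Take an induced path on eight vertices in which $g$ has at least two vertices on each side. Adjoining $g'$ in the class opposite to $g$ gives the cut $Y(1,2,5)$ or $Y(1,3,4)$. Both contain an affine tree, a contradiction.
\end{proof}

\subsection{Hermitian matrices over CM fields}\label{sec:herm}

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
There is nothing to prove if $A$ is affinely cyclotomic, so Lemma~\ref{lem:graph} applies. Every vertex, and every edge other than $gg'$, lies on an induced path with at least $16$ vertices. For a doubled cycle this is because the length $n-1$ is odd, and hence at least $17$. These paths overlap in their interiors. By Propositions~\ref{pro:weights} and~\ref{pro:charges}, after an affine change we may assume that
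\begin{itemize}
\item their interior edges have weights of modulus $1$, and their interior vertices are uncharged;
\item their end edges have weights of modulus $1$ or $\sqrt2$, and their end vertices have charges $0$ or $\pm1$.
\end{itemize}
In particular, $r_v\ge1$ for finite $v$. If $G$ is a cycle, then $A$ is a twisted cycle.

Suppose that $G$ is a doubled cycle. Then $A$ is uncharged and all weights have modulus $1$. By \eqref{eq:banner}, a unitary change of the coordinates $g,g'$ turns $A$ into an uncharged path with weights of moduli $\sqrt2,1,\dots,1,\sqrt2$. Its extreme eigenvalues are $\pm2$. So $r_v=1$ for infinite $v$, and hence for all $v$. Then $A$ is totally cyclotomic, contrary to assumption.

In the remaining cases we first find a $D$ for which $C=D^*AD$ is a $\Z[\sqrt2]$-matrix. We then show that $C$ is totally cyclotomic.

\paragraph{Step 1: the entries.}
If $G$ is a path, choose $D$ to make all weights positive. Otherwise label $G$ with $h\ge k$. The weights of $p_1g$ and $p_1g'$ have modulus $1$. This is already known if $k\ge1$. If it failed for $k=0$, then the cut omitting $gg'$ would have the norm of a path with weights $\sqrt t,1,1,\dots$, where $t\in\{3,4\}$. That norm exceeds $2$ at every infinite place, giving $s(A)>4$.

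Choose $D$ to make the weights positive on $p_1g'$ and on the path $p_h\dots p_1gq_1\dots q_k$. Note that $D$ can be taken to be real if $A$ is. If $k\ge1$, then $C_{q_1g'}=-C_{q_1g}$ by \eqref{eq:banner}. Let $\gamma,\gamma'$ be the charges of $g,g'$, and put $e=C_{gg'}$. If $e\ne0$, then $k\le1$ and $p_h\dots p_1gg'$ is a cut on at least $16$ vertices. So $|e|^2\in\{0,1,2\}$ by Proposition~\ref{pro:weights}.

Replace the basis vectors $\mathbf e_g,\mathbf e_{g'}$ by $g_\pm=(\mathbf e_g\pm\mathbf e_{g'})/\sqrt2$. Then $C$ becomes tridiagonal in the order
\begin{equation}\label{eq:order}
 p_h,\dots,p_1,g_+,g_-,q_1,\dots,q_k.
\end{equation}
The weights of $p_1g_+$, $g_+g_-$ and $g_-q_1$ are $\sqrt2$, $\kappa/2$ and $\sqrt2\,C_{gq_1}$, where $\kappa=\gamma-\gamma'-e+\bar e$.

Suppose that $\kappa\ne0$, so that $k\le1$. Let $B$ be the block of $A$ obtained by putting the vectors \eqref{eq:order} alternately into two classes. Let $\z$ be zero except in its last coordinates, which are
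\[
 (1,2,\dots,15,8\sqrt2,2\sqrt2)\quad\text{if }k=0,\qquad(1,2,\dots,7,4\sqrt2,2\sqrt2,2)\quad\text{if }k=1.
\]
These are eigenvectors, with eigenvalue $2$, of the uncharged paths with weights $1,\dots,1,\sqrt2,\frac12$ and $1,\dots,1,\sqrt2,\frac12,\sqrt2$ respectively. Put $\theta=z_{g_+}z_{g_-}/(2\|\z\|^2)$, so that $0<\theta\le1/4$. For infinite $v$, the Rayleigh quotient at $\z$ gives
\[
 r_v\ge\tfrac12\|B_v\|\ge1-\theta+\theta|\kappa|_v\ge|\kappa|_v^\theta.
\]
Since $e=a_{p_1g}a_{gg'}a_{g'p_1}$, we have $|\kappa|_v\le r_v^3$ for finite $v$, and so $r_v\ge|\kappa|_v^\theta$ there too. By the product formula, equality holds throughout. So $r_v=1$ and $\|B_v\|=2$ for infinite $v$, and then $r_v=1$ for finite $v$. By Lemma~\ref{lem:block}, $A$ is affinely cyclotomic, contrary to assumption.

Thus $\kappa=0$. This means that $\gamma=\gamma'$ and that $e$ is real, so $C$ is a $\Z[\sqrt2]$-matrix.

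\paragraph{Step 2: the spectrum.}
Since $r_v\ge1$ for finite $v$, the spans of the two conjugates of $C$ have product at most $16$. Each is at least $4\cos(\pi/17)>3.93$ by \eqref{eq:ray}, so each is less than $4.08$. Both conjugates contain an uncharged path on $14$ vertices, so they have eigenvalues of both signs with modulus above $1.95$. Their spectral radii are therefore less than $2.13$. On the other hand, the matrix
\[
 \begin{pmatrix}c&\sqrt2&0\\ \sqrt2&0&1\\0&1&0\end{pmatrix}
\]
has spectral radius above $2.15$ when $|c|\ge1$, and every nonzero $c\in\Z[\sqrt2]$ has a conjugate of modulus at least $1$. By interlacing, an end vertex on an end edge of weight $\sqrt2$ is uncharged. For the same reason, the charge $\gamma+e$ of $g_+$ is zero.

Call a path on at least three vertices \emph{standard} if its interior is uncharged, its interior edges have weight $1$, and at each end the pair (weight, charge) is $(1,0)$, $(1,\pm1)$ or $(\sqrt2,0)$. A standard path $J$ is totally cyclotomic. Indeed, let $\z$ equal $1/\sqrt2$ at the ends of the last kind and $1$ elsewhere. Then $|J|\z\le2\z$, where $|J|$ is the matrix of moduli.

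If $G$ is a path, then $C$ is standard. Otherwise, since $\kappa=0$, the matrix $C$ splits into two summands in the basis \eqref{eq:order}. The first is standard, and so is the second if $k\ge2$. If $k=0$, the second is the number $\gamma-e=2\gamma\in\{0,\pm2\}$. If $k=1$, then $\gamma=e=0$, and the second is one of
\[
 \begin{pmatrix}0&\sqrt2\\ \sqrt2&0\end{pmatrix},\qquad
 \begin{pmatrix}0&\sqrt2\\ \sqrt2&\pm1\end{pmatrix},\qquad
 \begin{pmatrix}0&2\\2&0\end{pmatrix}.
\]
In every case both conjugates of $C$ have their spectra in $[-2,2]$, so $C$ is totally cyclotomic.
\end{proof}

\subsection{Symmetric matrices over totally real fields}

It remains to find the entries of a large real totally cyclotomic matrix. For this we use root systems, in the manner of \cite{CGSS}. Root lattices over totally real fields have been classified by Sakamoto, Suzuki and Tamori \cite{SST}; we include the short argument that we need.

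\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge17$]
A matrix affinely equivalent to a member of $\mathcal F$ has adelic span at most $4$. Conversely, suppose that $s(A)\le4$. A real twisted cycle is totally cyclotomic, and conjugation by a real $D$ preserves this property. So Theorem~\ref{thm:herm} gives $A=\alpha C+\beta I$, with $C$ totally cyclotomic over some totally real number field $K$.

Let $W$ be an indecomposable summand of $\left(\begin{smallmatrix}0&C\\C&0\end{smallmatrix}\right)$. Since $C$ is indecomposable, $W$ has order at least $n$ and contains every nonzero entry of $C$. Its spectrum is symmetric about $0$, so $2I-W$ has rank at least $9$. Every conjugate of $2I-W$ is positive semidefinite. Hence $2I-W$ is the Gram matrix of vectors $\x_i$ with $(\x_i,\x_i)=2$ that span a totally positive definite quadratic space over $K$.

The reflections $\x\mapsto\x-(\x,\x_i)\x_i$ preserve the lattice $\sum\mathcal O_K\x_i$ and the positive definite form $\operatorname{Tr}_{K/\Q}(\x,\x)$. They therefore generate a finite reflection group, which is irreducible because $W$ is indecomposable. Its rank is at least $9$, so it has type $A$, $B$ or $D$ \cite[Chapter 2]{Hum}. In these groups, a product of two reflections has order at most $4$. So $(\x_i,\x_j)\in\{0,\pm1,\pm\sqrt2,\pm2\}$, and $C$ is a $\Z[\sqrt2]$-matrix. By Theorem~\ref{thm:known}, $C\in\mathcal F$.
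\end{proof}

We shall use the following observation. If $\alpha\ne0$ is a totally real algebraic integer with all its conjugates in $(-\sqrt2,\sqrt2)$, then $\alpha=\pm1$, because the norm of $\alpha^2-1$ must vanish.

\begin{proof}[Proof of Corollary~\ref{cor:int}]
Write $A=\alpha C+\beta I$ with $C\in\mathcal F$. At most four vertices of $C$ are charged, and at most four edges have weight other than $\pm1$. So $\beta$ and one of $\pm\alpha$ are entries of $A$, and they lie in $\mathcal O_K$. A connected cut on all the vertices contains an induced $Y(1,1,1)$ or an induced $4$-vertex path. By Lemma~\ref{lem:block}, both conjugates of $C$ have span at least $2\varphi>2\sqrt2$. If all conjugates of $A$ have span at most $4$, the observation gives $\alpha=\pm1$.
\end{proof}

\subsection{Exceptional matrices}\label{sec:sharp}

The signed hypercube $S_{16}$ of \cite{MS07} is a sporadic maximal cyclotomic matrix, so $s(S_{16})\le4$ and $S_{16}\notin\mathcal F$. If $S_{16}=\alpha C+\beta I$ with $C\in\mathcal F$, then comparing entries as in the last proof gives $\alpha=\pm1$ and $\beta=0$, a contradiction. This completes the proof of Theorem~\ref{thm:main}.

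One can also ask for the least $n_0$ such that every indecomposable symmetric $\Qtr$-matrix of order at least $n_0$ with $s(A)\le4$ is affinely cyclotomic, with the sporadic matrices now allowed. Suppose that $H_{12}=\alpha C+\beta I$ with $C$ totally cyclotomic. Then $1/\alpha$ is an algebraic integer whose conjugates have modulus at most $4/3.86$. So $\alpha=\pm1$, which is impossible because $\spn H_{12}>4$. Hence $13\le n_0\le17$. We have not determined $n_0$.

Finally, twisted cycles are needed in Theorem~\ref{thm:herm}. Let $n\ge18$ be even, let $z^N=(2+i)/(2-i)$, and let $A_N$ be the uncharged $n$-cycle with one weight $z$ and all other weights $1$. By Eisenstein's criterion, the $N$ roots of this equation are conjugate over $\Q(i)$. All conjugates of $z$ lie on the unit circle, so $z\in\K$, and they become equidistributed as $N\to\infty$. The conjugate $e^{i\theta}$, with $|\theta|\le\pi$, gives the span $4\cos(\theta/n)$. The finite places contribute the factor $5^{1/N}$. Hence
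\[
 \lim_{N\to\infty}s(A_N)=4\exp\Bigl(\frac1\pi\int_0^\pi\log\cos(\theta/n)\,d\theta\Bigr)<4.
\]
If $D^*A_ND=\alpha C+\beta I$ with $C$ totally cyclotomic, then $\alpha=\pm1$ as for $H_{12}$. The product $z$ of the weights around the cycle would then be an algebraic integer, which it is not.

\end{document}
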